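# Uniform $p$-adic integration without cell decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman, Derakhshan, Onn and Paajanen proved that Denef–Pas integrals are given by a single formula for all local fields of large residue characteristic. They deduced that the numbers of conjugacy classes and of parabolic double cosets in congruence quotients of Chevalley groups depend only on the residue field. We give a short, elementary proof of these results. It rests on one lemma about polynomials in one variable, which yields both quantifier elimination and the volumes to be summed. No cell decomposition, resolution of singularities or transfer principle is used.

## 1. Introduction

Throughout, $K$ is a non-Archimedean local field of any characteristic. It has valuation ring $\mathfrak o$, maximal ideal $\mathfrak p$, and residue field $k$ of size $q$ and characteristic $p$. We write $v:K\to\mathbb Z\cup\{\infty\}$ for the normalized valuation and put $|a|=q^{-v(a)}$. Given any uniformizer $\pi$, put $\operatorname{ac}(a)=a\pi^{-v(a)}\bmod\mathfrak p$ and $\operatorname{ac}(0)=0$. Haar measure is normalized by $\operatorname{vol}(\mathfrak o^m)=1$.

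A *formula* is a parameter-free formula of the Denef–Pas language as fixed in [1, §2.3]. This consists of the ring language on $K$, the ring language on $k$, the Presburger language on $\mathbb Z\cup\{\infty\}$, and the maps $v$ and $\operatorname{ac}$.

Call a family of functions $Z_K(s)$ *uniform on* $\operatorname{Re}s>\sigma$ if there are a constant $N$, finitely many ring formulas $\chi_i$, and rational functions $R_i(X,Y)$ over $\mathbb Z$ such that
$$Z_K(s)=\sum_i \#\chi_i(k)\,R_i(q,q^{-s})\qquad\text{whenever } p>N \text{ and } \operatorname{Re}s>\sigma .$$

**Theorem 1.** *Let $\varphi(x,n)$ be a formula with $m$ valued-field variables $x$ and one value-group variable $n$. Suppose that*
$$Z_K(s)=\sum_{n\in\mathbb Z}\operatorname{vol}\{x\in K^m:\varphi(x,n)\}\,q^{-ns}$$
*is finite for all real $s>\sigma$ and all $K$ with $p$ sufficiently large. Then $Z_K(s)$ is uniform on $\operatorname{Re}s>\sigma$.*

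Let $\psi$ be a formula and $\Phi$ a definable function, and take $\varphi$ to be "$\psi(x)$ and $v(\Phi(x))=n$". Then $Z_K(s)=\int_{\psi(K)}|\Phi(x)|^s\,dx$, where zeros of $\Phi$ contribute nothing, as in [1]. This gives Theorem B of [1], the main integration theorem of that paper. Taking "$\psi(x)$ and $\Theta(x)=n$" gives its corollary for definable $\mathbb Z$-valued functions $\Theta$.

**Theorem 2** (Theorems C and D of [1]). *Let $G$ be a Chevalley group with standard parabolic subgroups $P_1,P_2$. Let $c_n$ be the number of conjugacy classes of the $n$th congruence quotient of $G(\mathfrak o)$. Let $d_n$ be the number of double cosets in this quotient of the images of $P_2(\mathfrak o)$ and $P_1(\mathfrak o)$. Then $\sum_{n\ge0} c_nq^{-ns}$ and $\sum_{n\ge0} d_nq^{-ns}$ are uniform on a right half-plane. In particular, there is an $N$ such that for $p>N$ the sequences $(c_n)$ and $(d_n)$ depend only on $q$.*

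### Previous proofs

There are two established routes; see Cluckers' recent survey [2].

The first is cell decomposition, due to Cohen [5] and Denef [6] and made uniform in $p$ by Pas [18] and Macintyre [13]. The proof in [1] quotes Pas's cell decomposition and quantifier elimination, transfers them to local fields by ultraproducts, and integrates over cells. As noted there, the result also follows from motivic integration [4, 8]. Hensel minimality [3] now provides a general framework for cell decomposition. The most economical treatment of the valued-field part that I know is Flenner's [12]. It locates cancellations near roots of derivatives, partitions the line by a double induction, and then eliminates quantifiers by a further argument.

The second route is resolution of singularities. Theorem 2 follows quickly from Denef's formula [7], in the form given for several polynomials by Veys and Zúñiga-Galindo [21]. That formula rests on Hironaka's theorem. To reach Theorem 1 this way one needs quantifier elimination as well.

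### What is new

The theorems are known; the contribution is the proof. Its core is Lemma 4, which I have not seen in the literature. Close a finite set of polynomials under differentiation and under expansion of one member in powers of another. The lemma says that *the obvious constraints on the leading terms of these polynomials are the only constraints*. It also says that each admissible choice of leading terms cuts out a point or a single ball of explicit radius.

The first assertion eliminates a quantifier, and the second integrates out a variable. Both come from one induction using Taylor's formula and Hensel's lemma. Cell decomposition has to construct centres, which are algebraic functions of the parameters, and then control or eliminate them. Here there are no centres, and all auxiliary functions of the parameters are polynomials over $\mathbb Z$. The argument runs directly in $K$, so there is no transfer step. The Haar measure formula of [1, Theorem A], an auxiliary result there, is not needed.

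The proof of Theorem 1 quotes only Hensel's lemma, Fubini's theorem and Presburger's theorem. The last says that every subset of $\mathbb Z^r$ definable in $(\mathbb Z,+,\le)$ is a Boolean combination of affine-linear inequalities and congruences [15, §3.1]. Theorem 2 also uses standard facts about Chevalley groups, stated in §6.

Several ideas are borrowed. Closing a family and adding its members in order of degree is modelled on the Cohen–Hörmander–Muchnik proof of Tarski's theorem [16], and the single ball is an analogue of Thom's lemma. Applying Hensel's lemma to successive derivatives goes back to Cohen [5]. Expanding in a critical polynomial of least degree is the idea of MacLane's key polynomials [14, 17].

## 2. Leading terms

A *ball of radius $|\rho|$* is a set $u+\rho\mathfrak p$ with $u\in K$ and $\rho\in K^\times$. Its volume is $|\rho|/q$. Two balls that meet are nested.

The *leading term* of $a\in K$ is the set $[a]=a(1+\mathfrak p)$. Let $\mathrm{RV}$ be the set of leading terms, as in [12]. We write $0$ for $[0]=\{0\}$. Any other leading term $\alpha=[a]$ is a ball of radius $|\alpha|:=|a|$.

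We multiply and add leading terms as subsets of $K$. Thus $[a][b]=[ab]$. If $b$ has the largest absolute value among $b_0,\dots,b_e$, then $\sum[b_i]=\sum b_i+b\mathfrak p$. Hence
$$\sum_i[b_i]=\begin{cases} b\mathfrak p&\text{if } b\ne0 \text{ and } \sum b_i\in b\mathfrak p\quad(\textit{cancellation}),\\[2pt] [\sum b_i]&\text{otherwise.}\end{cases}\tag{1}$$

Code $[a]\neq 0$ by $(\operatorname{ac}a,v(a))\in k\times\mathbb Z$, and code $0$ by $(0,0)$. Consider a relation among leading terms and elements of $k$ and $\mathbb Z\cup\{\infty\}$. Call it *basic* if, in codes, it is a Boolean combination, independent of $K$, of ring formulas on $k$ and Presburger formulas.

Basic relations are closed under quantification over $k$ and over $\mathbb Z\cup\{\infty\}$, hence over $\mathrm{RV}$. Indeed, write the relation as a disjunction of terms "ring formula $\wedge$ Presburger formula". An existential quantifier then affects only one factor of each term.

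Multiplication of leading terms is basic, and so is the relation $\alpha\subseteq\beta_0+\dots+\beta_e$. To see the latter, let $\mu=\min v(\beta_i)$, and let $c$ be the sum of the $\operatorname{ac}\beta_i$ with $v(\beta_i)=\mu$. By (1), the relation says that $\alpha=0$ if $\mu=\infty$, that $\alpha$ has code $(c,\mu)$ if $c\ne0$, and that $v(\alpha)>\mu$ otherwise.

## 3. The lifting lemma

Let $A=\mathbb Z[x_1,\dots,x_m]$. In $A[t]$, degrees and derivatives refer to $t$. Elements of $A$, including $0$, are called *constants* and are given degree $0$. For nonconstant $f$, let $\operatorname{lc}f$ be its leading coefficient and put $f^-=f-(\operatorname{lc}f)\,t^{\deg f}$.

If $\deg f\ge\deg g\ge1$, dividing repeatedly by $g$ and clearing denominators gives an *expansion*
$$af=a_0+a_1g+\dots+a_eg^e,\qquad a_i\in A[t],\quad \deg a_i<\deg g,\tag{2}$$
where $a$ is a power of $\operatorname{lc}g$. Fix one expansion for each such pair.

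Call a finite set $F\subset A[t]$ *closed* if it contains:

* the polynomial $t$;
* $f'$, $\operatorname{lc}f$ and $f^-$, for each nonconstant $f\in F$;
* $a,a_0,\dots,a_e$, for each pair $f,g\in F$ with $\deg f\ge\deg g\ge1$.

Adding constants to a closed set leaves it closed.

**Lemma 3.** *Every finite subset of $A[t]$ lies in a closed set.*

*Proof.* Adjoin $t$, and then apply all the operations in rounds. Each output has smaller degree than each of its inputs. After the first round, a new output needs an input that was new in the previous round. So the largest degree of a new polynomial drops in each round, and the process stops. ∎

For $\xi=(\xi_f)\in\mathrm{RV}^F$, call $f\in F$ *active* if it is nonconstant and $\xi_{\operatorname{lc}f}\ne0$.

**Lemma 4 (lifting).** *Let $F$ be closed, and suppose that $p$ exceeds the degrees of its members. Let $x\in K^m$ and $\xi\in\mathrm{RV}^F$. The set*
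$$T=\{t\in K:[f(x,t)]=\xi_f\text{ for all }f\in F\}$$
*is nonempty if and only if the following hold:*

* **(C1)** *$\xi_c=[c(x)]$ for each constant $c\in F$;*
* **(C2)** *$\xi_f=\xi_{f^-}$ for each nonconstant $f\in F$ that is not active;*
* **(C3)** *$\xi_a\xi_f\subseteq\xi_{a_0}+\xi_{a_1}\xi_g+\dots+\xi_{a_e}\xi_g^e$ for each expansion (2) with $f,g\in F$.*

*In that case $T$ is a point if $\xi_f=0$ for some active $f$. Otherwise it is a ball of radius*
$$r(\xi)=\min_{f\text{ active}}|\xi_f|/|\xi_{f'}|.$$

*Proof.* The conditions are clearly necessary, so assume that they hold. Substitute $x$ and suppress it from the notation. Degrees still mean degrees in $A[t]$; by (C1), active members keep their degree over $K$. We use two observations.

(a) By (C1) and (C2), deleting a top term whose coefficient vanishes at $x$ changes neither the polynomial over $K$ nor its prescribed leading term. So any member of $F$ can be replaced by a constant or by an active member of no greater degree. In particular, only active members impose conditions on $t$.

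(b) If $f$ is active, then $f'$ is active or is a constant that is nonzero in $K$, because $\deg f<p$.

List the active members as $f_1=t,f_2,f_3,\dots$ in order of nondecreasing degree, and put
$$T_j=\{t\in K: f_i(t)\in\xi_{f_i}\text{ for all }i\le j\}.$$
We prove by induction that $T_j$ is a point if $\xi_{f_i}=0$ for some $i\le j$, and otherwise is a ball of radius $r_j=\min_{i\le j}|\xi_{f_i}|/|\xi_{f_i'}|$. In the latter case the denominators are nonzero by (b). The claim holds for $T_1=\xi_t$.

Assume it for $j$, put $f=f_{j+1}$, and pick $u\in T_j$. By (a), $[h(u)]=\xi_h$ for every $h\in F$ with $\deg h<\deg f$. For any $g\in\{f_1,\dots,f_j\}$, take the expansion (2), in which $a$ is nonzero in $K$ since $g$ is active. Put $b_i=a_i(u)g(u)^i$ and $S=\sum_i[b_i]$. Then (2) and (C3) give
$$af(u)\in S\qquad\text{and}\qquad a\xi_f\subseteq S.\tag{3}$$
If there is no cancellation in $S$, then $S$ is a single leading term, and (3) gives $f(u)\in\xi_f$.

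**Case 1: $g(u)=0$ for some $g\in\{f_1,\dots,f_j\}$.** Then $T_j=\{u\}$. For this $g$ we have $S=[b_0]$, so $f(u)\in\xi_f$ and $T_{j+1}=\{u\}$.

**Case 2: none of $f_1,\dots,f_j$ vanishes at $u$.** Let $g$ be the *first* of them that attains the minimum $r_j$, and put $\rho=g(u)/g'(u)$. Then $T_j=u+\rho\mathfrak p$.

*Step 1: rescale.* For $h\in\{f_1,\dots,f_j\}$ put $\varepsilon_h=\rho h'(u)/h(u)$. By the choice of $g$,
$$\varepsilon_h\in\mathfrak o,\qquad \varepsilon_g=1,\qquad \varepsilon_h\in\mathfrak p\ \text{ if }\deg h<\deg g .$$
For $h\in\{f_1,\dots,f_{j+1}\}$, the nonconstant derivatives of $h$ precede it in the list, and Taylor's formula reads
$$h(u+\rho z)=h(u)+\rho h'(u)\Big(z+\sum_{i=2}^{\deg h}\varepsilon_{h'}\varepsilon_{h''}\cdots\varepsilon_{h^{(i-1)}}\frac{z^i}{i!}\Big).$$
The factorials are units. Write $\mathfrak p[z]$ for the polynomials with coefficients in $\mathfrak p$. Using (a) for the first line, we obtain
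$$h(u+\rho z)\in h(u)\,(1+\mathfrak p[z])\qquad\text{for all }h\in F\text{ with }\deg h<\deg g,\tag{4}$$
$$g(u+\rho z)\in g(u)\,(1+z+\mathfrak p[z]),\tag{5}$$
$$f(u+\rho z)=f(u)+\rho f'(u)\,\lambda(z)\qquad\text{with }\lambda\in z+z^2\mathfrak o[z].\tag{6}$$

*Step 2: find the image of $T_j$ under $f$.* For $z,z'\in\mathfrak p$ we have $\lambda(z)-\lambda(z')\in(z-z')(1+\mathfrak p)$. By Hensel's lemma, $\lambda(\mathfrak p)=\mathfrak p$. So $f$ maps $T_j$ bijectively onto the ball
$$D=f(u)+\rho f'(u)\,\mathfrak p,$$
and multiplies all distances by $|f'(u)|=|\xi_{f'}|$.

*Step 3: show that $D$ meets $\xi_f$.* Form $S$ for our chosen $g$. If there is no cancellation, then $f(u)\in D\cap\xi_f$. Otherwise $S=b\mathfrak p$, where $b\neq0$ is a $b_i$ of largest absolute value. By (2), (4) and (5), the polynomial $af(u+\rho z)/b$ lies in $\mathfrak o[z]$ and
$$\frac{a f(u+\rho z)}{b}\equiv\sum_i\frac{b_i}{b}\,(1+z)^i\pmod{\mathfrak p[z]}.$$
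The reduction of the right side is nonzero in $k[z]$, since some $b_i/b$ equals $1$ and the $(1+z)^i$ are linearly independent. It vanishes at $z=0$ because of the cancellation. It is therefore nonconstant. Comparing with (6), we see that $a\rho f'(u)/b$ is a unit. Now (3) gives
$$aD=af(u)+b\mathfrak p=S\supseteq a\xi_f ,$$
so $D\supseteq\xi_f$.

*Step 4: pull back.* By Step 3, $D\cap\xi_f$ is a point if $\xi_f=0$. Otherwise it is a ball of radius $\min(r_j|\xi_{f'}|,|\xi_f|)$. Its preimage in $T_j$ is $T_{j+1}$. By Step 2, this is respectively a point or a ball of radius $\min(r_j,|\xi_f|/|\xi_{f'}|)=r_{j+1}$. ∎

## 4. Quantifiers and volumes

For finite $F\subset\mathbb Z[x]$ write $[F(x)]=([f(x)])_{f\in F}$. The first consequence of Lemma 4 is Pas's quantifier elimination [18] for local fields.

**Corollary 5.** *Let $\varphi(x,w)$ be a formula, where $x$ lists the free valued-field variables and $w$ the others. There are a finite $F\subset\mathbb Z[x]$ and a basic relation $\theta$ such that, for $p$ large, $\varphi(x,w)$ is equivalent to $\theta([F(x)],w)$.*

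*Proof.* We use induction on $\varphi$, noting that $F$ can always be enlarged. An atomic formula involves $x$ only through an equation $f(x)=0$ or through terms $v(f(x))$ and $\operatorname{ac}f(x)$, so it has the required form. Connectives and quantifiers over $k$ or $\mathbb Z\cup\{\infty\}$ preserve basic relations.

It remains to treat $\exists t\in K\ \theta([F(x,t)],w)$. By Lemma 3 we may take $F$ closed. By Lemma 4, for $p$ large the formula is equivalent to
$$\exists\xi\in\mathrm{RV}^F\ \big(\text{(C1)}\wedge\text{(C2)}\wedge\text{(C3)}\wedge\theta(\xi,w)\big).$$
This is a basic relation between $w$ and the leading terms $[c(x)]$ of the constants $c\in F$. ∎

**Corollary 6.** *Every finite subset of $\mathbb Z[x_1,\dots,x_m]$ lies in a finite set $F$ with the following properties for $p$ large. Each set*
$$X_\xi=\{x\in K^m:[F(x)]=\xi\},\qquad \xi\in\mathrm{RV}^F,$$
*has volume $0$ or an integral power of $q$. Moreover, $\operatorname{vol}X_\xi=q^{-\ell}$ is a basic relation between $\xi$ and $\ell\in\mathbb Z$.*

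*Proof.* The sets $X_\xi$ are topologically closed, hence measurable. We use induction on the number of variables. For $m=0$, the volume is $1$ if $\xi_c=[c]$ for all the integers $c\in F$, and $0$ otherwise. For $p$ large the code of $[c]$ is $(c\bmod p,0)$, so this condition is basic.

Given a finite subset of $\mathbb Z[x][t]$, enlarge it to a closed set. Then enlarge its set of constants to a set $F_0\subset\mathbb Z[x]$ given by the induction hypothesis. The resulting set $F$ is still closed.

Let $\xi\in\mathrm{RV}^F$. Condition (C1) says exactly that $x\in X_{\xi|F_0}$. Apply Lemma 4 and Fubini's theorem. If (C2) or (C3) fails, or if $\xi_f=0$ for some active $f$, then $\operatorname{vol}X_\xi=0$. Otherwise
$$\operatorname{vol}X_\xi=q^{-\delta}\operatorname{vol}X_{\xi|F_0},\qquad \delta=1+\max_{f\text{ active}}\big(v(\xi_f)-v(\xi_{f'})\big).$$
The case distinction and the relation between $\xi$ and $\delta$ are basic. ∎

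## 5. Proof of Theorem 1

Call a subset of $\mathbb Z^r$ *simple* if it is the image of $\mathbb N^d$, for some $d\ge0$, under an injective affine map with integer coefficients. Here $0\in\mathbb N$. The next lemma is classical [10]. We include a proof by Elliott's reduction [11].

**Lemma 7.** *Every Presburger-definable subset of $\mathbb Z^r$ is a finite disjoint union of simple sets.*

*Proof.* Any use of $\infty$ can be removed by case distinctions. By Presburger's theorem, the set is then a Boolean combination of congruences and inequalities. Start from a partition of $\mathbb Z^r$ into $2^r$ simple orthants, and treat the conditions one at a time, pulling each back to the pieces already found. It thus suffices to partition $\mathbb N^d$ into finitely many simple sets on each of which one given condition has constant truth value.

For a congruence, use residue classes. Now consider an inequality $L\ge0$, where $L=c_0+c_1z_1+\dots+c_dz_d$.

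Suppose that $c_1,\dots,c_d$ take both signs, with $c_i$ largest and $c_j$ smallest. Split $\mathbb N^d$ into $\{z_i\ge z_j\}$ and $\{z_j>z_i\}$. These are copies of $\mathbb N^d$, through the substitutions $z_i\mapsto z_i+z_j$ and $z_j\mapsto z_j+z_i+1$ respectively. In the linear part of $L$, each substitution replaces one of $c_i,c_j$ by $c_i+c_j$, which lies strictly between them. So either the gap between the largest and smallest coefficient shrinks, or it stays the same and fewer coefficients are extreme.

After finitely many splittings, then, $c_1,\dots,c_d$ are all $\ge0$ or all $\le0$. Replacing $L$ by $-1-L$ negates the condition, so we may assume they are all $\ge 0$. Cut each factor $\mathbb N$ into the ray $z\ge|c_0|$ and the finitely many points below it. On each resulting product, $L$ is either constant or everywhere nonnegative. ∎

*Proof of Theorem 1.* By Corollary 5, write $\varphi(x,n)$ as $\theta([F(x)],n)$, and enlarge $F$ as in Corollary 6. Fix $N$ so that both corollaries and the convergence hypothesis apply for $p>N$.

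The set $\{x:\varphi(x,n)\}$ is the countable disjoint union of the $X_\xi$ for which $\theta(\xi,n)$ holds. Hence, for $\operatorname{Re}s>\sigma$,
$$Z_K(s)=\sum_{(\xi,\ell,n)\in B}q^{-\ell-ns},\qquad B=\{(\xi,\ell,n)\in\mathrm{RV}^F\times\mathbb Z^2:\theta(\xi,n),\ \operatorname{vol}X_\xi=q^{-\ell}\},$$
and the sum converges absolutely.

The set $B$ is basic. Split it according to the truth values of the formulas in its description. In codes, $B$ becomes a finite disjoint union of products $\chi_i(k)\times E_i$, where the ring formulas $\chi_i$ and the Presburger sets $E_i\subseteq\mathbb Z^F\times\mathbb Z^2$ do not depend on $K$. By Lemma 7 we may take each $E_i$ simple. Discard those $i$ for which $\chi_i(k)$ is empty for every $K$ with $p>N$. Then
$$Z_K(s)=\sum_i\#\chi_i(k)\sum_{(\gamma,\ell,n)\in E_i}q^{-\ell-ns}.$$

Fix $i$ and parametrize $E_i$ by $z\in\mathbb N^d$, so that $\ell=\ell_0+\sum\ell_jz_j$ and $n=n_0+\sum n_jz_j$. The inner sum is a product of geometric series. It converges absolutely exactly when $\ell_j+n_j\operatorname{Re}s>0$ for $j=1,\dots,d$.

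This condition does not involve $q$. It holds whenever $\operatorname{Re}s>\sigma$, because $\chi_i(k)\neq\emptyset$ for at least one $K$ with $p>N$. So for every $q$ and all $\operatorname{Re}s>\sigma$, the inner sum equals $R_i(q,q^{-s})$, where
$$R_i(X,Y)=X^{-\ell_0}Y^{n_0}\prod_{j=1}^d\big(1-X^{-\ell_j}Y^{n_j}\big)^{-1}.\qquad∎$$

## 6. Proof of Theorem 2

Put $\mathfrak o_n=\mathfrak o/\mathfrak p^n$. Uniformity is preserved by integer shifts of $s$, by adding $1$, and by multiplying by a fixed rational function of $q$ with no pole at a prime power.

Let $V\subseteq\mathbb A^m_{\mathbb Z}$ be the scheme defined by polynomials $h_1,\dots,h_r$. For $n\ge1$,
$$\#V(\mathfrak o_n)=q^{mn}\operatorname{vol}\{x\in\mathfrak o^m: v(h_i(x))\ge n\text{ for all }i\}.$$
These volumes are at most $1$. So by Theorem 1 the series
$$Q_V(s)=\sum_{n\ge1}\#V(\mathfrak o_n)\,q^{-ns}$$
is uniform on $\operatorname{Re}s>m$.

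We use two standard facts about $H\in\{G,P_1,P_2\}$. First, $H$ is a smooth affine group scheme over $\mathbb Z$ [19]. Second, $\#H(\mathbb F_q)$ is a polynomial in $q$, by the Bruhat decomposition [20]. By smoothness and Hensel's lemma, each point of $H(\mathfrak o_n)$, for $n\geq1$, has exactly $q^{\dim H}$ lifts to $H(\mathfrak o_{n+1})$. So the $n$th congruence quotient of $H(\mathfrak o)$ is $H(\mathfrak o_n)$, and
$$\#H(\mathfrak o_n)=\kappa_H(q)\,q^{n\dim H}\quad(n\ge1),\qquad\text{where }\kappa_H(q)=q^{-\dim H}\,\#H(\mathbb F_q).$$

Following [9] and [1], we count orbits by Burnside's lemma. Define affine schemes over $\mathbb Z$ by
$$V=\{(y,g)\in G\times G: yg=gy\},\qquad W=\{(y_1,y_2,g)\in P_1\times P_2\times G: y_2g=gy_1\}.$$
Burnside's lemma, applied to conjugation and to the action $g\mapsto y_2gy_1^{-1}$, gives
$$c_n=\frac{\#V(\mathfrak o_n)}{\#G(\mathfrak o_n)},\qquad d_n=\frac{\#W(\mathfrak o_n)}{\#P_1(\mathfrak o_n)\,\#P_2(\mathfrak o_n)}.$$
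Since $c_0=d_0=1$, we obtain
$$\sum_{n\ge0}c_nq^{-ns}=1+\frac{Q_V(s+\dim G)}{\kappa_G(q)},\qquad \sum_{n\ge0}d_nq^{-ns}=1+\frac{Q_W(s+\dim P_1+\dim P_2)}{\kappa_{P_1}(q)\,\kappa_{P_2}(q)}.$$
Both series are therefore uniform on a right half-plane. Finite fields of equal size are isomorphic, so each $\#\chi_i(k)$ depends only on $q$. For $p$ large, the two series thus depend only on $q$, and so do all their coefficients. ∎

*Remark.* The notation $P_S$ in [1, §7.2] also allows the subgroup generated by the root subgroups of an arbitrary closed set $S$ of roots. Over $\mathbb Q$, such a group is a semidirect product of a split semisimple group and a split unipotent group. After inverting finitely many primes, it is smooth and has polynomial point count. The proof above therefore covers these groups too.
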